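# Diffusive transport bounds and the Anderson transition for Landau Hamiltonians with random magnetic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Landau Hamiltonian perturbed by a weak Anderson-type vector potential. We prove dynamical localization at both edges of any fixed Landau band, for every bounded single-site density with support $[-1,1]$. For a generic single-site profile and small flux per cell, we prove that the density of states is bounded throughout the band. In that case there is an energy at which the $p$-th transport moment is at least $T^{p/2-2-\varepsilon}$ for all large $T$, and at least $T^{p/2-1-\varepsilon}$ along a sequence of times. The same transport bounds hold for electric disorder with disjoint bands, at every field strength. They raise the known transport exponent $1/4$ to the diffusive value $1/2$.

## 1. Introduction

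### 1.1 The model

Let $B>0$, $D=-i\nabla-(0,Bx_1)$ and $H_0=D^2$ on $L^2(\mathbb R^2)$. Fix a Landau level $B_j=(2j-1)B$, with eigenprojection $\Pi$, and put $\mathcal I=[B_j-B,B_j+B]$. Given $v\in C_c^1(\mathbb R^2;\mathbb R^2)$, let $b=\operatorname{curl}v$ and
$$H=H_\omega=(D-\lambda A_\omega)^2,\qquad A_\omega=\sum_{\gamma\in\mathbb Z^2}\omega_\gamma\, v(\cdot-\gamma).$$
The $\omega_\gamma$ are i.i.d., with a bounded density $\rho$ whose support is $[-1,1]$.

Let $\Sigma$ be the almost sure spectrum, $\chi_x$ the indicator of the unit square centred at $x$, and $\|\cdot\|_2$ the Hilbert–Schmidt norm. The density of states measure is $\nu(S)=\mathbb E\|1_S(H)\chi_0\|_2^2$. For real $\mathcal X\in C_c^\infty(\mathbb R)$ put
$$M_p(\mathcal X,T)=\frac1T\int_0^\infty e^{-t/T}\,\mathbb E\big\|\langle x\rangle^{p/2}e^{-itH}\mathcal X(H)\chi_0\big\|_2^2\,dt .$$
The region of strong dynamical localization, $\Xi$, is the union of the open intervals $I$ such that
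$$\mathbb E\sup_t\big\|\langle x\rangle^{p/2}e^{-itH}1_I(H)\chi_0\big\|_2^2<\infty\quad\text{for all }p>0 .$$

We also consider the **electric model** $H_0+V_\omega$, with $V_\omega=\text{const}+\sum\omega_\gamma u(\cdot-\gamma)$. Here $u\ge0$ is bounded, compactly supported, and bounded away from zero on some open set. The i.i.d. couplings have a bounded, compactly supported density, and $\sup_\omega\|V_\omega\|_\infty<B$. Up to an energy shift, this is the model of [GKS] under the disjoint bands condition.

### 1.2 Previous results

**Localization.** Dombrowski, Germinet and Raikov [DGR] take the density $\rho_\eta(s)\propto e^{-|s|/\eta}1_{[-1,1]}(s)$. For small $\lambda$ and $\eta\le c\lambda|\log\lambda|^{-2}$, they prove localization at $|E-B_j|\ge C\lambda^2$. Erdős and Hasler [EH2] prove localization at Landau band edges for a different random field. They need randomness on arbitrarily small scales, and edge tails $O(h^\tau)$ with $\tau>2$ for the single-site law.

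**Wegner estimates.** The estimates of [HK, GHK, U] for Anderson-type vector potentials hold only away from the unperturbed spectrum. The version used in [DGR] is Hölder in the energy and excludes $|E-B_j|\le C\lambda^2$. The estimate of [EH1] holds at all energies, but it needs arbitrarily small scales and loses a high power of the volume.

**Transport.** For the electric model, Germinet, Klein and Schenker [GKS], building on [BES, GK2], find an energy in each band at which
$$M_p(\mathcal X,T)\ge cT^{p/4-6}.\tag{1}$$
They obtain power-law growth for $p>22$. To my knowledge the slope $1/4$ has not been improved. It is still the slope in the 2026 work [PRR] on Chern insulators.

The bound (1) is stated in [DGR] for every $v$, but some hypothesis is needed. If $v=\nabla f$, then $H_\omega$ is gauge equivalent to $H_0$, and all moments are bounded. The proof in [DGR] invokes [GK2, Theorem 2.11], which requires a Wegner estimate inside the excluded window. Theorem 1(b) below supplies such an estimate.

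### 1.3 New results

Throughout, $0<\lambda\le\lambda_0(B,j,v)$. Unless stated otherwise, constants depend only on $B,j,v$.

Call $v$ **admissible** if $|\hat b(\xi)|\ge c|\xi|^d$ near $\xi=0$, for some $c>0$ and $d\in\mathbb N$. This holds on the open dense set of profiles with $\int(e\cdot x)^2b\,dx\ne0$, where $e=\int v$. Indeed,
$$\operatorname{Im}\hat b=\xi_1e_2-\xi_2e_1+O(|\xi|^3),\qquad \operatorname{Re}\hat b=-\tfrac12\int(\xi\cdot x)^2b\,dx+O(|\xi|^4).$$
It also holds if $v=(-\partial_2f,\partial_1f)$ with $\int f\neq0$. Lemma 7 provides a threshold $B_*(v,j)>0$ for the following hypothesis.

> **(A)** $v$ is admissible and $B\le B_*(v,j)$.

By scaling, (A) covers any field $B$ if one uses the lattice $h\mathbb Z^2$ and the profile $v(\cdot/h)$, with $h^2B\le B_*$.

**Theorem 1 (density of states).**

(a) For all $B$ and $v$ there is $K$ such that, if $\delta\ge K\lambda^2$, then $\nu$ has density at most $C\|\rho\|_\infty\lambda^2\delta^{-3}$ on $\{E\in\mathcal I:|E-B_j|>\delta\}$.

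(b) Under (A), $\nu$ has density at most $C\|\rho\|_\infty\lambda^{-1}$ on all of $\mathcal I$.

**Theorem 2 (localization).** Let $B$ and $v$ be arbitrary.

(a) If $b\not\equiv0$, then $\Sigma\cap\mathcal I=[E_-,E_+]$ with $c\lambda\le\pm(E_\pm-B_j)\le C\lambda$. For every $\rho$ as above, both edges $E_\pm$ belong to the open set $\Xi$.

(b) If $\rho=\rho_\eta$ with $0<\eta\le1$, then $\Xi$ contains every $E\in\mathcal I$ with
$$|E-B_j|\ge K'\max\Big\{\lambda^2,\ \lambda\eta\log\log\frac1{\lambda\eta}\Big\}.$$
Under (A), the term $\lambda^2$ can be omitted.

Part (a) removes the dilution hypothesis of [DGR] and covers, for example, the uniform law. Part (b) contains their localization theorem, since in their regime the second term is $o(\lambda^2)$.

**Theorem 3 (transport).** Consider either the magnetic model under (A), or the electric model with any $B$. There is $E_c\in(\Sigma\cap\mathcal I)\setminus\Xi$ such that, whenever $\mathcal X=1$ near $E_c$,
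$$\lim_{T\to\infty}T^{-a}M_p(\mathcal X,T)=\infty\qquad\text{for } p>0,\ a<\tfrac p2-2,\tag{2}$$
$$\limsup_{T\to\infty}T^{-a}M_p(\mathcal X,T)=\infty\qquad\text{for } p>2,\ a<\tfrac p2-1.\tag{3}$$

The slope $1/2$ is the one predicted by diffusion at the plateau transition [CD]. No matching upper bound is proved here. Under (A), Theorems 2(a) and 3 together give an Anderson transition inside the band for every $\rho$.

The proof of Theorem 3 uses (A) only to know that $\nu$ has a bounded density on $\mathcal I$. I do not prove this at the band centre for large flux per cell, or for non-admissible profiles such as the explicit examples of [DGR].

## 2. Standard facts

Let $Q_L(x)=\{y:|y-x|_\infty<L\}$ and $Q_L=Q_L(0)$. Write $U^+=U+Q_1$, $\|\psi\|_U=\|\psi\|_{L^2(U)}$ and $\|\psi\|_{(1)}^2=\|\psi\|^2+\|D\psi\|^2$. Fix an integer $R$ such that $Q_R$ contains the single-site support. Put $S_\gamma=Q_R(\gamma)$ and $\Omega=[-1,1]^{\mathbb Z^2}$.

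An *$E$-solution* is an $L^2_{\rm loc}$ distributional solution of $(H-E)\psi=0$. It lies in $H^2_{\rm loc}$. We use covariance under magnetic translations and the following facts, which are uniform in $\omega$.

- **(S1)** $\|(H-H_0)\psi\|\le C\lambda\|\psi\|_{(1)}$. Hence the spectrum in a fixed neighbourhood of $\mathcal I$ lies within $C\lambda$ of $B_j$. Also $\Sigma=\bigcup_{\omega\in\Omega}\sigma(H_\omega)$, by the Weyl sequence argument of [KM].
- **(S2)** (Caccioppoli inequality.) If $E\in\mathcal I$ and $\psi$ is an $E$-solution in $U^+$, then $\|D\psi\|_U\le C\|\psi\|_{U^+}$.
- **(S3)** (Diamagnetic inequality.) $\|f(H)\chi_x\|_2\le C\sup_E\langle E\rangle|f(E)|$. The same holds for Dirichlet restrictions of $H$.
- **(S4)** (Helffer–Sjöstrand formula.) For $f\in C_c^\infty(\mathbb R)$ and bounded smooth $g$, $\|[g,f(H)]\|\le C_f(\|\nabla g\|_\infty+\|\Delta g\|_\infty)$.
- **(S5)** The expected Dirichlet eigenvalue counting measure of $Q_L$, divided by $|Q_L|$, converges vaguely to $\nu$ (see [DIM]).

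Facts (S2)–(S5) also hold for the electric model.

## 3. Lower bounds on eigenvalue gradients

Put
$$q_\gamma(\psi)=\langle\psi,(\partial_{\omega_\gamma}H)\psi\rangle=-\lambda\int v(x-\gamma)\cdot J_\psi\,dx,\qquad J_\psi=2\operatorname{Re}\,\bar\psi(D-\lambda A_\omega)\psi .$$
We say that **$G(g,r)$ holds at $E$** if, for all $\omega\in\Omega$ and all unit vectors $\psi$ in the domain of $H_0$,
$$\|(H_\omega-E)\psi\|\le r\quad\Longrightarrow\quad\sum_\gamma|q_\gamma(\psi)|\ge g .$$
The idea of bounding the whole gradient from below comes from [EH1]. The next lemma uses the radial vector field of [HK].

**Lemma 4.** If $E\in\mathcal I$ and $|E-B_j|\ge\delta\ge K\lambda^2$, then $G(\delta/2,c\delta)$ holds at $E$.

*Proof.* Let $\|\psi\|=1$ and $\|(H-E)\psi\|\le r\le1$. Then $\|\psi\|_{(1)}\le C$, so $\|(H_0-E)\psi\|\le r+C\lambda$. For $k\ne j$ we have $|B_k-B_j|\le2|B_k-E|^2/B$. Hence
$$|\langle\psi,(H_0-B_j)\psi\rangle|\le C(r^2+\lambda^2).$$
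Since $\sum\omega_\gamma\partial_{\omega_\gamma}H=H-H_0+\lambda^2|A_\omega|^2$, we obtain
$$\sum_\gamma\omega_\gamma q_\gamma(\psi)=E-B_j+O(r+\lambda^2).$$
Take $K$ large and $c$ small. ∎

At the band centre we need the structure of the Landau level. For $\psi\in\operatorname{Ran}\Pi$ put
$$J^0=2\operatorname{Re}\,\bar\psi D\psi,\qquad \tau_\psi(y)=-\int v(x-y)\cdot J^0\,dx .$$
Let $L_{j-1}$ be the Laguerre polynomial and $\mathcal P=L_{j-1}-2L_{j-1}'$, so that $\mathcal P(0)=2j-1$.

**Lemma 5.** For each unit $\psi\in\operatorname{Ran}\Pi$ there is a unit vector $\psi_1$ in the lowest Landau level such that
$$\tau_\psi(y)=\int b(x-y)\,\big[\mathcal P(-\Delta/2B)|\psi_1|^2\big](x)\,dx .$$

*Proof.* This is the usual guiding-centre computation. The operators $\mathsf G=x+B^{-1}(D_2,-D_1)$ commute with $D$. They give a tensor factorization of $L^2(\mathbb R^2)$ in which $\psi=h_j\otimes f$, with $h_j$ the $j$-th oscillator state. Set $\psi_1=h_1\otimes f$.

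With $k=B^{-1}(\xi_2,-\xi_1)$ and $s=B|k|^2/2=|\xi|^2/2B$, we have
$$\xi\cdot x=\xi\cdot\mathsf G+k\cdot D,\qquad\langle h_j,e^{-ik\cdot D}h_j\rangle=L_{j-1}(s)e^{-s/2}.$$
Moreover $De^{-ik\cdot D}+e^{-ik\cdot D}D=2i\nabla_ke^{-ik\cdot D}$. It follows that
$$\widehat{J^0}(\xi)=-i(\xi_2,-\xi_1)\,\mathcal P(s)\,\widehat{|\psi_1|^2}(\xi).$$
Thus $J^0=(-\partial_2,\partial_1)\mathcal P(-\Delta/2B)|\psi_1|^2$. Integrate by parts. ∎

Let $\mathcal N$ be the set of densities $|\psi_1|^2$ of unit vectors in the lowest level for $B=1$. These are the probability densities $n=|F(z)|^2e^{-|z|^2/2}$ with $F$ entire and $z=x_1+ix_2$. The set $\mathcal N$ is translation invariant. Also $\|\partial^\alpha n\|_{L^1}\le C_\alpha$, because polynomials in $D$ are bounded on a Landau level.

**Lemma 6.** For every $\vartheta\in C_c^\infty(\mathbb R^2)$, $\ \inf_{n\in\mathcal N}\|n-\vartheta(-i\nabla)n\|_{L^1}>0$.

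*Proof.* Suppose that $d_k=|n_k-\vartheta(-i\nabla)n_k|$ satisfies $\int d_k\le\epsilon_k$, where $0<\epsilon_k\to0$. The positive function
$$y\mapsto\int\langle x-y\rangle^{-3}(n_k+\epsilon_k^{-1}d_k)\,dx$$
has integral at most $C$. So it is at most $Cn_k(y)$ at some point $y$. Translating $n_k$ and multiplying it by a constant, we get
$$n_k(0)=1,\qquad\int\langle x\rangle^{-3}n_k\le C,\qquad\int\langle x\rangle^{-3}d_k\le C\epsilon_k .$$

Subharmonicity of $|F_k|^2$ and translation invariance give $n_k(x)\le C\int_{Q_1(x)}n_k\le C\langle x\rangle^3$. By Montel's theorem and dominated convergence, a subsequence converges to a polynomially bounded $n=|F|^2e^{-|z|^2/2}$ with $|F(0)|=1$ and $n=\vartheta(-i\nabla)n$.

By the Paley–Wiener–Schwartz theorem, the entire extension of $n$ to $\mathbb C^2$ has exponential type. This extension is
$$F(x_1+ix_2)\,\overline{F(\bar x_1+i\bar x_2)}\,e^{-(x_1^2+x_2^2)/2}.$$
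Evaluating at purely imaginary $(x_1,x_2)$ gives $|F(z)F(-z)|\le Ce^{C|z|-|z|^2/2}$. Liouville's theorem forces $F(0)=0$, a contradiction. ∎

**Lemma 7.** For admissible $v$ there is $B_*(v,j)>0$ such that, if $B\le B_*$, then $G(c\lambda,\lambda)$ holds throughout $\mathcal I$.

*Proof.* Choose $\vartheta\in C_c^\infty$ equal to $1$ on an open disc about $0$ that contains all zeros of $\mathcal P(|\xi|^2/2)$. Put $\Theta=\vartheta(\cdot/r)-\vartheta$. Since $\|n-\vartheta(-i\nabla/r)n\|_{L^1}\le C/r$ on $\mathcal N$, Lemma 6 lets us fix $r>1$ so that
$$\|\Theta(-i\nabla)n\|_{L^1}\ge c_0>0\qquad(n\in\mathcal N).$$

Let $h=\sqrt B\le1$. Constants in this paragraph and the next are independent of $h$. By Lemma 5 and scaling, for each unit $\psi\in\operatorname{Ran}\Pi$ there is $n\in\mathcal N$ with
$$\tau_\psi(y)=h^2t(hy),\qquad t=m(-i\nabla)n,\qquad m(\xi)=\hat b(-h\xi)\,\mathcal P(|\xi|^2/2).$$
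Since $b\in L^1$, we have $\|\partial^\alpha t\|_{L^1}\le C_\alpha$. For small $h$ we have $|m|\ge ch^d$ on $\operatorname{supp}\Theta$, so $\|\Theta/m\|_{C^3}\le Ch^{-4d}$. The function $k$ with $\hat k=\Theta/m$ therefore satisfies $\|\partial^\alpha k\|_{L^1}\le C_\alpha h^{-4d}$ and $k*t=\Theta(-i\nabla)n$.

For $N\ge3$, Poisson summation gives
$$\Big|\int f-h^2\sum_\gamma f(h\gamma)\Big|\le C_Nh^N\sum_{|\alpha|=N}\|\partial^\alpha f\|_{L^1}.$$
Apply this to $f(y)=k(x-y)t(y)$ with $N=4d+3$, and integrate in $x$:
$$c_0\le\|k\|_{L^1}\sum_\gamma|\tau_\psi(\gamma)|+Ch^3 .$$
Thus, for $B\le B_*$, we have $\sum_\gamma|\tau_\psi(\gamma)|\ge c(B)\|\psi\|^2$ on $\operatorname{Ran}\Pi$.

Now fix such a $B$. If $\|\psi\|=1$ and $\|(H-E)\psi\|\le\lambda$, then $\|(H_0-E)\psi\|\le C\lambda$. Hence $\|(1-\Pi)\psi\|_{(1)}\le C\lambda$, and
$$\sum_\gamma|q_\gamma(\psi)-\lambda\tau_{\Pi\psi}(\gamma)|\le C\lambda^2 .$$
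This proves the claim for small $\lambda$. ∎

## 4. Counting crossings: proof of Theorem 1

Theorem 1 follows from Lemmas 4 and 7 and the next proposition, which uses no monotonicity.

**Proposition 8.** If $G(g,r)$ holds on an open interval $I\subset\mathcal I$, for some $g,r>0$, then
$$\nu(I)\le C\|\rho\|_\infty\lambda^2g^{-3}|I| .$$

*Proof.* Let $E_n$ be the ordered Dirichlet eigenvalues in $Q_L$, and let $\psi_n$ be a measurable orthonormal eigenbasis.

**Step 1: discarding boundary states.** Let $U=Q_L\setminus Q_{L-2R-4}$ and $\Gamma=\{\gamma:|\gamma|_\infty\le L-R-2\}$. By (S3), at most $C\theta^{-2}L$ indices satisfy both $E_n\in I$ and $\|\psi_n\|_U>\theta$.

Take any other $n$ with $E_n\in I$. Let $\phi$ be a cutoff equal to $1$ on $Q_{L-2}$ and supported in $Q_{L-1}$. By (S2),
$$\|\phi\psi_n\|^2\ge1-\theta^2,\qquad\|(H-E_n)\phi\psi_n\|\le C\theta,\qquad\sum_{\gamma\notin\Gamma}|q_\gamma(\phi\psi_n)|\le C\theta^2 .$$
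Fix $\theta$ small, depending on $g$ and $r$ but not on $L$. Then $\sum_{\gamma\in\Gamma}|q_\gamma(\psi_n)|\ge g/2$.

Call $(n,\gamma)$ *transversal* if $|q_\gamma(\psi_n)|>c_1g\|\psi_n\|^2_{S_\gamma^+}$. The sets $S_\gamma^+$ have bounded overlap. So for small $c_1$ the non-transversal terms contribute at most $g/4$. Therefore
$$\#\{n:E_n\in I\}\le C\theta^{-2}L+\frac4g\sum_{\gamma\in\Gamma}Z_\gamma,\qquad Z_\gamma=\sum_{\substack{n:\ E_n\in I\\(n,\gamma)\text{ transversal}}}|q_\gamma(\psi_n)|.\tag{4}$$

**Step 2: the area formula.** Fix $\gamma\in\Gamma$ and all variables except $t=\omega_\gamma$. The Dirichlet operator has the form
$$H(t)=H(0)+tV_1+t^2V_2 .$$
Here $V_2=\lambda^2|v(\cdot-\gamma)|^2$, and $V_1$ is of first order, with coefficients $O(\lambda)$ supported in $S_\gamma$.

By Rellich's theorem [K, Theorem VII.3.9], the eigenvalues and eigenvectors can be arranged in analytic branches. Remove the countably many $t$ at which two non-identical branches meet. At each remaining $t$, the compression of $H'(t)$ to the eigenspace of $E_n(t)$ is the scalar $E_n'(t)$. In particular $q_\gamma(\psi_n)=E_n'(t)$.

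Each $E_n$ is Lipschitz in $t$, so the area formula gives
$$\int_{-1}^1Z_\gamma\,dt=\int_I m(E)\,dE.\tag{5}$$
Here $m(E)$ counts the pairs $(n,t)$, with $t$ not removed, for which $E_n(t)=E$ and $(n,\gamma)$ is transversal.

**Step 3: the number of transversal crossings.** Take $m\ge1$ such pairs $(n_a,t_a)$. Let $u_a$ be the corresponding eigenfunctions, rescaled so that $\|u_a\|_{S_\gamma^+}=1$. The matrix
$$\mathsf M_{aa'}=\langle u_a,(V_1+(t_a+t_{a'})V_2)u_{a'}\rangle$$
is diagonal. If $t_a\ne t_{a'}$, this is because
$$(t_a-t_{a'})\mathsf M_{aa'}=\langle u_a,(H(t_a)-H(t_{a'}))u_{a'}\rangle=0 .$$
If $t_a=t_{a'}$, it is because the compression in Step 2 is scalar. Transversality gives $|\mathsf M_{aa}|>c_1g$.

Give $H^1(S_\gamma)^2$ the magnetic Sobolev norm. By Weyl's law, its embedding $\iota$ into $L^2(S_\gamma)^2$ has singular values $s_k(\iota)\le Ck^{-1/2}$. Define $X:\mathbb C^m\to H^1(S_\gamma)^2$ and $Y:\mathbb C^m\to L^2(S_\gamma)^2$ by
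$$Xe_a=(u_a,\ t_au_a),\qquad Ye_a=\big((V_1+t_aV_2)u_a,\ V_2u_a\big).$$
Then $\mathsf M=X^*\iota^*Y$. By (S2), $\|X\|_2\le C\sqrt m$ and $\|Y\|_2\le C\lambda\sqrt m$.

Take $k=\lceil m/3\rceil$, so that $3k-2\le m$. Using $s_k(\cdot)\le k^{-1/2}\|\cdot\|_2$, we get
$$c_1g\le s_{3k-2}(\mathsf M)\le s_k(X)\,s_k(\iota)\,s_k(Y)\le C\lambda m^{-1/2}.$$
Hence $m(E)\le C\lambda^2g^{-2}$.

By (5), $\mathbb EZ_\gamma\le C\|\rho\|_\infty\lambda^2g^{-2}|I|$. Insert this in (4), divide by $|Q_L|$, and apply (S5). ∎

## 5. A localization criterion without boundary conditions

This section applies to both models. It is a variant of the two-box multiscale analysis of [vDK] that needs only a bound on $\nu$ and a weak initial estimate.

For $x\in\mathbb Z^2$ and $L\in\mathbb N$, call $x$ **$(E,L)$-bad** if some nonzero $E$-solution $\psi\in L^2(Q_{3L}(x))$ satisfies
$$\|\psi\|_{Q_L(x)}\ge\tfrac19\|\psi\|_{Q_{3L}(x)} .$$
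By (S2) and compactness, this is a closed condition on $(\omega,E)$. It involves only the couplings within distance $3L+R$ of $x$. For $L>2R$, such events at mutual distances at least $7L$ are independent. Distances in this section are in the sup norm.

**Proposition 9.** For $0<\kappa\le1$ there is $L_*$, independent of $\lambda$ and $\rho$, with the following property. Let $I\subset\mathcal I$ be a compact interval. Suppose that $\nu$ has density at most $W$ on the $1/W$-neighbourhood of $I$, where $W\ge3$. If for some $L\ge L_*(\log W)^{30/\kappa}$
$$\mathbb P\{0\text{ is }(E,L)\text{-bad for some }E\in I\}\le L^{-\kappa},\tag{6}$$
then the interior of $I$ lies in $\Xi$.

*Proof.* Let $P(L)$ be the supremum, over $|x-y|_\infty\ge7L$, of the probability that $x$ and $y$ are both $(E,L)$-bad for a common $E\in I$. Then $P(L)\le L^{-\kappa}$. Set
$$N=\lfloor L^{\kappa/5}\rfloor,\qquad n=\lfloor N^{1/4}\rfloor,\qquad L'=NL,\qquad\epsilon=e^{-n}.$$
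By taking $L_*$ large, we make $n$ exceed any prescribed multiple of $\log W+\log L$.

Call $x$ *$(E,\epsilon)$-resonant* if $\|(H-E)\varphi\|<\epsilon$ for some unit vector $\varphi$ compactly supported in $Q_{3L'}(x)$. Call $x$ *$E$-regular* if both of the following hold:

- $x$ is not $(E,\epsilon)$-resonant;
- the grid $(x+2L\mathbb Z^2)\cap Q_{2L'}(x)$ does not contain $2n$ points that are $(E,L)$-bad and at mutual distances at least $7L$.

**Decay at regular points.** Let $x$ be $E$-regular, and let $\psi$ be an $E$-solution with $\|\psi\|_{Q_{3L'}(x)}=1$. All bad grid points lie within $7L$ of one of fewer than $2n$ points. Hence, inside $Q_{2L'}(x)\setminus Q_{L'}(x)$, some annulus
$$\big\{y:\ \big||y-x|_\infty-r\big|\le L'/5n\big\}$$
contains no bad grid point.

For a grid point $y$ in this annulus, $Q_{3L}(y)$ is tiled by nine grid squares $Q_L(y')$. Therefore
$$\|\psi\|_{Q_L(y)}\le\tfrac13\max_{y'}\|\psi\|_{Q_L(y')} .$$
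By iteration, the norm of $\psi$ on $Q_{r+2}(x)\setminus Q_{r-2}(x)$ is at most $CN3^{-N/12n}$.

Take a cutoff $\phi$ equal to $1$ on $Q_r(x)$ and supported in $Q_{r+1}(x)$. Non-resonance and (S2) give
$$\|\psi\|_{Q_{L'}(x)}\le e^n\|[H,\phi]\psi\|\le Ce^nN3^{-N/12n}\le e^{-n}.\tag{7}$$
In particular, $x$ is not $(E,L')$-bad.

**Probabilities.** Any $2n$ separated bad points form $n$ independent pairs. So the second regularity condition fails for some $E\in I$ with probability at most $((2N)^4P(L))^n\le e^{-n}$.

If $x$ is $(E,2\epsilon)$-resonant, the spectral theorem gives
$$\big\|1_{[E-4\epsilon,E+4\epsilon]}(H)1_{Q_{3L'}(x)}\big\|_2^2\ge\tfrac34 .$$
For fixed $E\in I$, this has probability at most $CW\epsilon L'^2$.

Let $|x-y|_\infty\ge7L'$. Using an $\epsilon$-net of $I$ and independence, we obtain
$$\mathbb P\{\exists E\in I:\text{ neither }x\text{ nor }y\text{ is }E\text{-regular}\}\le2e^{-n}+C\epsilon^{-1}(W\epsilon L'^2)^2\le e^{-n/2}.\tag{8}$$
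Thus $P(L')\le L'^{-\kappa}$, and the argument iterates through scales $L_{k+1}=L_k'$.

**Dynamics.** Apply (7) and (8) at the scale for which $7L_k\le|x|_\infty<7L_{k+1}$. For some $\alpha>0$ and all large $|x|$, the following holds with probability at least $1-e^{-|x|^\alpha}$. Every global $E$-solution with $E\in I$ satisfies
$$\|\chi_x\psi\|\,\|\chi_0\psi\|\le e^{-|x|^\alpha}\|\langle\cdot\rangle^{-2}\psi\|^2 .$$

The generalized eigenfunction expansion [KKS, GK1] states that
$$\chi_xf(H)1_I(H)\chi_0=\int_If(E)\sum_k|\chi_x\psi_{E,k}\rangle\langle\chi_0\psi_{E,k}|\,d\mu_\omega(E).$$
Here the $\psi_{E,k}$ are $E$-solutions with $\sum_k\|\langle\cdot\rangle^{-2}\psi_{E,k}\|^2=1$, and $\mu_\omega(I)=\|1_I(H)\langle\cdot\rangle^{-2}\|_2^2\le C$. Using (S3) on the exceptional event, we conclude that
$$\mathbb E\sup_{|f|\le1}\|\chi_xf(H)1_I(H)\chi_0\|_2^2\le Ce^{-|x|^\alpha}$$
for large $|x|$. Multiply by $\langle x\rangle^p$ and sum over $x$. ∎

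In each verification of (6) below, $\psi$ is an $E$-solution with $\|\psi\|_{Q_{3L}}=1$. The cutoff $\phi$ equals $1$ on $Q_{2L}$, is supported in $Q_{3L-1}$, and satisfies $0\le\phi\le1$ and $|\nabla\phi|+|\Delta\phi|\le C/L$. By (S2),
$$\|(H-E)\phi\psi\|\le C/L,\qquad(H-E)\phi\psi=0\ \text{ on }Q_{2L}.\tag{9}$$

## 6. Proof of Theorem 2

### 6.1 The band

Let $E_+$ and $E_-$ be the maximum and minimum of $\Sigma\cap\mathcal I$. The extreme points of $\sigma(H_{\theta\omega})\cap\mathcal I$ are continuous in $\theta\in[0,1]$ and equal $B_j$ at $\theta=0$. By (S1), $\Sigma\cap\mathcal I=[E_-,E_+]$ and $|E_\pm-B_j|\le C\lambda$.

There is a gap of length at least $B/2$ beyond each edge. The spectral theorem therefore gives, for every $\omega\in\Omega$,
$$\pm\langle\varphi,(H_\omega-E_\pm)\varphi\rangle\le\frac2B\|(H_\omega-E_\pm)\varphi\|^2.\tag{10}$$

Let $b\not\equiv0$. In Lemma 5, choose $f$ so that $|\psi_1|^2$ is Gaussian. Then $\hat\tau_\psi\not\equiv0$. After a magnetic translation, we have a unit $\psi\in\operatorname{Ran}\Pi$ with $\tau_\psi(0)\ne0$. Apply (10) to $\psi$, with $\omega_0=\pm\operatorname{sgn}\tau_\psi(0)$ and all other couplings zero. This gives
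$$\pm(E_\pm-B_j)\ge\lambda|\tau_\psi(0)|-C\lambda^2 .$$
So, for small $\lambda$, Lemma 4 and Theorem 1(a) apply near $E_\pm$.

### 6.2 Localization at the edges

In this subsection constants may depend on $\lambda$ and $\rho$. The following inequality replaces a Lifshitz tail estimate.

**Lemma 10.** There are $\mu,C>0$ with the following property. Let $0<w\le1$ be smooth, with $|\nabla w|+|\Delta w|\le\mu w$. Let $\varphi\in H^2$ have compact support. Suppose that $w(\gamma)^2\le1-|\omega_\gamma|$ whenever $S_\gamma$ meets $\operatorname{supp}\varphi$. Then, with $f=(H_\omega-E_\pm)\varphi$,
$$\|w\varphi\|^2\le C\big(\|f\|^2+|\langle\varphi,f\rangle|\big).$$

*Proof.* Put $X=\|w\varphi\|^2$. Integration by parts gives $\|wD\varphi\|^2\le C(X+\|f\|^2)$. Hence, for $\mu\le1$,
$$\|(H-E_\pm)w\varphi\|^2\le C\mu^2X+C\|f\|^2 .$$
Since $J_{w\varphi}=w^2J_\varphi$, we also have
$$\sum_\gamma|q_\gamma(w\varphi)-w(\gamma)^2q_\gamma(\varphi)|\le C\mu(X+\|f\|^2).$$
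Property $G(g,r)$ at $E_\pm$ implies
$$gX\le\sum_\gamma|q_\gamma(w\varphi)|+gr^{-2}\|(H-E_\pm)w\varphi\|^2 .$$
For small $\mu$, these three estimates give
$$Y:=\sum_\gamma w(\gamma)^2|q_\gamma(\varphi)|\ge\tfrac g2X-C\|f\|^2 .$$

For $0<s\le1$ put $\xi_\gamma=\pm s\,w(\gamma)^2\operatorname{sgn}q_\gamma(\varphi)$, with $\operatorname{sgn}0=0$. Then $\omega+\xi\in\Omega$. The operator
$$V=H_{\omega+\xi}-H_\omega=\sum_\gamma\xi_\gamma\partial_{\omega_\gamma}H+\lambda^2|A_\xi|^2$$
satisfies $\pm\langle\varphi,V\varphi\rangle\ge sY-Cs^2X$ and $\|V\varphi\|^2\le Cs^2(X+\|f\|^2)$. Applying (10) to $\omega+\xi$ yields
$$sY\le|\langle\varphi,f\rangle|+C\|f\|^2+Cs^2X .$$
Choose $s$ small. ∎

We now verify (6) for $I=[E_\pm-L^{-3},E_\pm+L^{-3}]$ and large $L$. Let
$$S=\{\gamma\in Q_{4L}:1-|\omega_\gamma|<L^{-3/2}\}.$$
By Markov's inequality and a union bound, with probability at least $1-CL^{-1/4}$,
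$$\#S\le L^{3/4},\qquad 1-|\omega_\gamma|\ge L^{-9/4}\quad\text{for all }\gamma\in Q_{4L}.$$
We work on this event. Define $\log w$ by mollifying, at unit scale, the function
$$\min\big\{-\tfrac34\log L,\ -\tfrac98\log L+\mu'\operatorname{dist}(x,S)\big\}-1,$$
where $\mu'>0$ is a small constant. Then Lemma 10 applies to functions supported in $Q_{3L}$. Moreover $w^2\ge cL^{-9/4}$ everywhere, and $w^2\ge cL^{-3/2}$ on $O=\{x:\operatorname{dist}(x,S)\ge L^{1/8}\}$.

Let $\tilde\phi$ be any cutoff supported in $Q_{3L-1}$ with $|\nabla\tilde\phi|+|\Delta\tilde\phi|\le C/L$. We have $\langle\tilde\phi\psi,(H-E)\tilde\phi\psi\rangle=\||\nabla\tilde\phi|\psi\|^2$. So Lemma 10 and (S2) give, for $E\in I$,
$$\|w\tilde\phi\psi\|^2\le CL^{-3}+CL^{-2}\|\psi\|^2_{(\operatorname{supp}\nabla\tilde\phi)^+}.\tag{11}$$
Taking $\tilde\phi=\phi$, we find $\|\psi\|^2_{O\cap Q_{2L}}\le CL^{-1/2}$.

For all but $CL^{7/8}$ integers $k\in[1.5L,1.9L]$, the annulus $\{k-2\le|x|\le k+3\}$ lies in $O\cap Q_{2L}$. Let $\theta$ be a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\tilde\phi$ be the average of $\theta(|x|-k)$ over these $k$. Its first two derivatives are $O(1/L)$, and it equals $1$ on $Q_L$. A second use of (11) gives
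$$\|\psi\|_{Q_L}^2\le CL^{9/4}\big(L^{-3}+L^{-5/2}\big)\le CL^{-1/4}.$$
Thus (6) holds with $\kappa=1/5$ for large $L$. Proposition 9 gives $E_\pm\in\Xi$, which proves Theorem 2(a).

### 6.3 The density $\rho_\eta$

Let $F$ be real, smooth and bounded, with $|\nabla F|+|\Delta F|\le\mu$ for a small constant $\mu$. A Neumann series bounds $e^F(H_0-z)^{-1}e^{-F}$ from $\|\cdot\|$ to $\|\cdot\|_{(1)}$, uniformly on the circle $|z-B_j|=B$. After multiplication by $z-B_j$, this operator is holomorphic in the disc. The maximum principle gives
$$|E-B_j|\,\|e^F\varphi\|_{(1)}\le C\|e^F(H_0-E)\varphi\|\qquad(E\in\mathcal I).\tag{12}$$

Energies outside $\Sigma$ belong to $\Xi$. So let $E_0\in\Sigma$ satisfy the hypothesis of Theorem 2(b). Put
$$\delta=|E_0-B_j|,\qquad I=[E_0-\delta/4,E_0+\delta/4],\qquad\ell=\log\tfrac1{\lambda\eta}.$$
Since $\|\rho_\eta\|_\infty\le1/\eta$, Theorem 1 allows $W=e^{5\ell}$ in Proposition 9. Under (A) this does not require $\delta\ge K'\lambda^2$. Take $\kappa=1$ and $L=\lceil L_*(5\ell)^{30}\rceil$.

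Suppose that $\lambda|\omega_\gamma|\le c\delta$ for all $\gamma\in Q_{4L}$, with $c$ small. Then the contribution of $H-H_0$ can be absorbed in (12), and
$$\|e^F\phi\psi\|\le C\delta^{-1}\|e^F(H-E)\phi\psi\|\qquad(E\in I).$$
Choose $F=0$ on $Q_L$ and $F=-c'L$ outside $Q_{2L}$. By (9), $\|\psi\|_{Q_L}\le Ce^{\ell-c'L}<1/9$ for small $\lambda_0$.

Since $\mathbb P(|\omega_0|>s)\le e^{-s/\eta}$, our assumption on the couplings fails with probability at most
$$CL^2e^{-c\delta/\lambda\eta}\le CL^2\ell^{-cK'}\le1/L,$$
provided $K'$ is large. Proposition 9 gives $E_0\in\Xi$. ∎

## 7. Proof of Theorem 3

In both models $\nu$ has a bounded density on $\mathcal I$. For the magnetic model this is Theorem 1(b). For the electric model it follows from [CHK, Theorem 1.2], by which the integrated density of states is locally Lipschitz. Constants may now depend on the model, $p$ and $\mathcal X$.

### 7.1 The bound (2) holds at every $E_0\in\mathcal I\setminus\Xi$

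As in [GK2], we show that slow transport yields an initial estimate. Let $\mathcal X=1$ near $E_0$. Suppose that $M_p(\mathcal X,T)\le CT^a$ along a sequence $T\to\infty$, with $a<p/2-2$.

Choose $0<\kappa<1/4$ with $2+a-p/2+p\kappa\le-2\kappa$. Set
$$L=\lfloor T^{1/2-\kappa}\rfloor,\quad z=E_0+i/T,\quad G=(H-z)^{-1},\quad I=[E_0-1/T,E_0+1/T].$$
For $E\in I$, write $\phi\psi=G^*(H-\bar z)\phi\psi$. Since $\|G(1-\mathcal X(H))\|\le C$, (9) gives
$$\|\psi\|_{Q_L}\le\frac CL+\frac CL\big\|1_{Q_{2L}^c}G\mathcal X(H)1_{Q_L}\big\|_2+\frac2T\|G1_{Q_L}\|_2.\tag{13}$$

We have $G=i\int_0^\infty e^{-it(H-z)}dt$. Cauchy–Schwarz and covariance give
$$\mathbb E\big\|1_{Q_{2L}^c}G\mathcal X(H)1_{Q_L}\big\|_2^2\le CT^2L^{2-p}M_p(\mathcal X,T).$$
The density bound and (S3) give
$$\mathbb E\|G1_{Q_L}\|_2^2\le CL^2\int|E-z|^{-2}d\nu(E)\le CL^2T .$$

The right side of (13) does not depend on $E$ or $\psi$. So, for large $T$ in the sequence, the probability in (6) is at most
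$$C\big(T^2L^{-p}M_p(\mathcal X,T)+L^2/T\big)\le CT^{-2\kappa}\le L^{-\kappa}.$$
Proposition 9 gives $E_0\in\Xi$, a contradiction.

### 7.2 Existence of $E_c$ and the bound (3)

Call $E_0$ **slow** if there are $p>2$, $0<a<p/2-1$ and $\mathcal X$ equal to $1$ near $E_0$, such that $M_p(\mathcal X,T)\le CT^a$ for all $T\ge1$.

Every energy in $\Xi$ is slow. To see this, take $\mathcal X$ supported in an interval of localization and write $\mathcal X(H)$ as a Fourier integral. It therefore suffices to find an energy in $\mathcal I$ that is not slow. Such an energy satisfies (3), lies in $\Sigma\setminus\Xi$, and satisfies (2) by §7.1.

Assume, for a contradiction, that all energies in $\mathcal I$ are slow. Put $P_E=1_{[B_j-B,E]}(H)$ for $E\in\mathcal I$.

**Step 1: a local index.** We use a bounded variant of the spectral localizer of [LS]; see [St] for localizers in mobility gaps. Fix a smooth $\chi\ge0$ supported in the unit disc, with $\chi(0)=1$. Put
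$$\mathbf n=\frac{(x_1,x_2,\chi^2)}{(|x|^2+\chi^4)^{1/2}},\qquad\zeta=\frac{\chi}{(|x|^2+\chi^4)^{1/4}} .$$
Thus $|\mathbf n|=1$ and $n_3=\zeta^2$. Below, these functions are evaluated at $(x-y)/s$, for a centre $y$ and a scale $s\ge1$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For a projection $P$ with $P\zeta$ compact, the operators
$$\mathcal L_t=\mathbf n\cdot\sigma-2t\,\zeta P\zeta\,\sigma_3\qquad(0\le t\le1)$$
are self-adjoint and Fredholm, and $\mathcal L_0^2=1$. When $\mathcal L_1$ is invertible, let $\mathrm{sf}(P,y,s)\in\mathbb Z$ be the spectral flow of this path. Spectral flow is invariant under norm-continuous homotopies of self-adjoint Fredholm paths with invertible endpoints [P].

With $S=1-2P$, we have $\mathcal L_1=n_1\sigma_1+n_2\sigma_2+\zeta S\zeta\sigma_3$ and
$$\mathcal L_1^2-1=\zeta[S,n_3]S\zeta+\sum_{i=1}^2\zeta[n_i,S]\zeta\,\sigma_i\sigma_3 .$$
Hence $|\mathcal L_1|\ge1/\sqrt2$ whenever
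$$\sum_{i=1}^3\|\zeta[n_i,P]\|\le\tfrac14.\tag{14}$$

**Step 2: slow transport makes (14) likely.** We claim that each slow $E_0$ has a neighbourhood $J$ in $\mathcal I$ and an exponent $\kappa>0$ such that, uniformly in $E\in J$,
$$\mathbb P\{P_E\text{ satisfies (14) for all }|y|\le L,\ L\le s\le2L\}\ge1-CL^{-\kappa}.\tag{15}$$

Choose a real $\beta\in C_c^\infty$ equal to $1$ near $E_0$, with $\beta\mathcal X=\beta$. For $E$ near $E_0$ we can write
$$P_E=f_0(H)+f(H),\qquad f=\beta1_{(-\infty,E]},$$
with a fixed real $f_0\in C_c^\infty$. This uses that $H$ is bounded below and that $B_j-B$ lies in a gap. Uniformly in $E$, we have $|\hat f(t)|\le C/(1+|t|)$.

Let $\hat k\in C_c^\infty(-1,1)$ be real and even, with $\hat k(0)=1$. Put $f_T=\mathcal X\cdot(f*Tk(T\cdot))$ for $T\ge1$. Then
$$|f-f_T|(E')\le C|\mathcal X(E')|\big(T^{-1}+(1+T|E'-E|)^{-1}\big).$$
The density bound gives
$$\mathbb E\|(f-f_T)(H)\chi_0\|_2^2\le C/T.\tag{16}$$

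Let $m(t)=\mathbb E\|\langle x\rangle^{p/2}e^{-itH}\mathcal X(H)\chi_0\|_2^2$. Taking adjoints and using covariance gives $m(-t)\le Cm(t)$. Slowness gives $\int_0^{T'}m\le CT'^{1+a}$ for $T'\ge1$. By Minkowski's inequality and Cauchy–Schwarz on dyadic intervals,
$$\big(\mathbb E\|\langle x\rangle^{p/2}f_T(H)\chi_0\|_2^2\big)^{1/2}\le C\int_0^T\frac{m(t)^{1/2}}{1+t}\,dt\le CT^{a/2}.\tag{17}$$

Take a real even $\vartheta\in C_c^\infty(Q_1)$ equal to $1$ on $Q_{1/2}$, and let $r\ge1$. Let $F$ have kernel $\vartheta((x-x')/r)\,f_T(H)(x,x')$. This operator is an integral of the conjugates $e^{i\xi\cdot x/r}f_T(H)e^{-i\xi\cdot x/r}$ against a multiple of $\hat\vartheta(\xi)$. So $\|F\|\le C$.

In a tiling by squares of side $r$, the operator $F$ couples only neighbouring squares. Subtracting a constant from $n_i$ on each such pair gives $\|[n_i,F]\|\le Cr/L$ for $s\ge L$. By (S4), $\|[n_i,f_0(H)]\|\le C/L$.

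By (16) and (17), the self-adjoint remainder $F'=f(H)-F$ satisfies
$$\mathbb E\|F'1_{Q_{3L}}\|_2^2\le CL^2\big(T^{-1}+r^{-p}T^a\big).$$
Take $T=L^{2+\kappa}$ and $r=L^{1-\kappa}$. Since $2-p+2a<0$, the right side is at most $CL^{-\kappa}$ for small $\kappa$.

For all $(y,s)$ in (15), $\zeta$ is supported in $Q_{3L}$. Therefore
$$\|\zeta[n_i,P_E]\|\le CL^{-\kappa}+2\|F'1_{Q_{3L}}\|_2 .$$
Markov's inequality proves (15).

**Step 3: the index is constant in energy.** On the event in (15), $\mathrm{sf}(P_E,y,s)$ is constant over the indicated connected set of $(y,s)$. Apply Borel–Cantelli along $L=2^k$. Almost surely, $\mathrm{sf}(P_E,y,s)$ stabilizes as $s\to\infty$, to a value independent of $y$.

By covariance and ergodicity, this value is a nonrandom integer $\mathfrak c(E)$. Summing the failure probabilities in (15) over dyadic scales, we can fix a dyadic $L$ such that, for every $E\in J$,
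$$\mathbb P\{P_E\text{ satisfies (14) at }(0,L),\text{ and }\mathrm{sf}(P_E,0,L)=\mathfrak c(E)\}>\tfrac34 .$$

At this fixed scale, $\mathbb E\|\zeta(P_E-P_{E'})\zeta\|_2^2\le CL^2|E-E'|$. If $E,E'\in J$ are close enough, then $\|\zeta(P_E-P_{E'})\zeta\|\le1/4$ with probability greater than $1/2$.

These three events have a common point. There, linear interpolation between the two paths keeps the endpoint invertible, because $1/2<1/\sqrt2$. Hence $\mathfrak c(E)=\mathfrak c(E')$. So $\mathfrak c$ is locally constant, and therefore constant, on $\mathcal I$.

**Step 4: the index jumps.** Since $P_{B_j-B}=0$, we have $\mathfrak c(B_j-B)=0$.

At $E=B_j+B$, scale the perturbation continuously to zero. The gaps stay open, so $P_E$ is deformed in norm to $\Pi$ through projections of the form $f(H)$, with a fixed $f\in C_c^\infty$. By (S4), (14) holds along this deformation for large $s$. Hence $\mathfrak c(B_j+B)=\mathrm{sf}(\Pi,0,s)$.

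The commutators $[n_i,\Pi]$ and $[\zeta,\Pi]$ have norm $O(1/s)$. They are compact, because the kernel of $\Pi$ has Gaussian decay and the gradients of $n_i$ and $\zeta$ vanish at infinity. For large $s$ we may therefore replace $\mathcal L_t$ by
$$\Pi^\perp(\mathbf n\cdot\sigma)\Pi^\perp\ \oplus\ \Pi\big(n_1\sigma_1+n_2\sigma_2+(1-2t)n_3\sigma_3\big)\Pi .$$
The first summand is constant and invertible.

In the second summand, deform $n_3$ linearly to $1$. Throughout the deformation $n_1^2+n_2^2+n_3^2\ge1$, so the endpoints stay invertible. The operators stay Fredholm, because $n_1^2+n_2^2=1$ outside a compact set and the commutators are compact. We arrive at the path
$$\begin{pmatrix}1-2t&Z^*\\Z&2t-1\end{pmatrix},\qquad Z=\Pi(n_1+in_2)\Pi\ \text{ on }\operatorname{Ran}\Pi,$$
whose spectral flow is $\pm\operatorname{ind}Z$.

The operator $Z$ is a compact perturbation of $\Pi\frac{x_1+ix_2}{|x|}\Pi$. By [ASS], the latter has index of modulus one on every Landau level. So $\mathfrak c(B_j+B)=\pm1$, contradicting Step 3. This proves Theorem 3. ∎
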